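# Limit laws of entrance times as an isomorphism invariant of zero entropy systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We classify the limit laws of entrance times to typical cylinder sets that a zero entropy system can exhibit, over all its symbolic representations. These laws can be computed from any one generator, and a typical generator exhibits all of them. The sets of laws that arise are exactly the non empty, closed, downward closed subsets of the Kupsa–Lacroix class. Each is realized by a strictly ergodic subshift of almost linear complexity. We also determine the limit point processes: the Poisson process occurs if and only if the system has a sampling property of Ornstein–Weiss type. Finally, we construct a K-system in which the entrance times of every finite generator are completely degenerate.*

## 1. Introduction.

### *1.1. Preliminaries and motivations.*

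In this paper a *system* $(X,\mu,T)$ is an ergodic automorphism of a non atomic Lebesgue probability space. For a set $I$ of positive measure, the distribution of the normalized entrance time is
$$F_I(t)=\mu\{y:\ T^ky\in I \text{ for some } 1\le k\le t/\mu(I)\}.$$
Lacroix [L] and Kupsa and Lacroix [KL] described what can happen when $\mu(I)\to0$. In every system, the possible limits of $F_I$ form the class
$$\mathcal F=\{F:[0,\infty)\to[0,1]\ \text{ concave and non decreasing, with } F(t)\le t\}.$$
So arbitrary sets carry no information about the dynamics, and one turns to cylinders.

Let $P$ be a finite generator and let $P^n(x)$ be the cylinder of length $n$ containing $x$. We call $F$ a *limit law* of $P$ if, along some subsequence of lengths, $F_{P^n(x)}\to F$ pointwise for almost every $x$. We write $\mathcal L(X)\subseteq\mathcal F$ for the set of limit laws of all finite generators of $X$.

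Under strong mixing conditions on the generator, the limit law is exponential and the visits become Poisson (see [P], [HSV]). Piecewise linear laws were found for circle homeomorphisms in [CdF], and for substitutions, odometers and Sturmian subshifts by Durand and Maass [DM]. The last section of [DM] reports a common expectation: the first behavior should belong to mixing systems of positive entropy, and the second to subshifts of at most linear complexity. It asks how far this is true and what lies in between.

Several facts have been established since.

- All of $\mathcal F$ appears in one particular rank one system [CK].
- A particular zero entropy process has the exponential law along all lengths [GK2].
- In positive entropy, every limit law is at most $1-e^{-t}$ [DL].
- In every system, a typical partition has the limit law $0$ ([DL], [DLL]). Two classes of systems where a typical partition has a further limit law are given in [GK1].

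As far as we know, the set $\mathcal L(X)$ had not been determined in general, and no restriction on it other than positive entropy was known.

We solve this problem for systems of zero entropy. Call $\mathcal K\subseteq\mathcal F$ *hereditary* if $F\in\mathcal K$, $G\in\mathcal F$ and $G\le F$ imply $G\in\mathcal K$.

In Section 2 we compute $\mathcal L(X)$ from any single generator and show that it is closed and hereditary. We also find all limit point processes, and prove that a typical generator has every possible limit (Theorem 2.6).

In Section 3 we show that every non empty closed hereditary set occurs, already for strictly ergodic subshifts with complexity arbitrarily close to linear (Theorem 3.3). In particular, every $F\in\mathcal F$ is the largest limit law of some system. The same construction gives a K-system with $\mathcal L(X)=\{0\}$ (Theorem 3.4). Thus mixing and positive entropy do not guarantee the exponential law for even one generator.

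In Section 4 we prove that the two extreme behaviors are equivalent up to isomorphism. A zero entropy system has a generator with a Poisson limit if and only if it has one with the odometer law $\min(t,1)$. This happens if and only if its $n$-block distribution can be recovered in $\bar d$ from samples of subexponential length, along a subsequence (Theorem 4.1). Substitution, linearly recurrent and Sturmian subshifts, and odometers, all have this property.

### *1.2. Partitions, subshifts and complexity.*

A partition is a measurable map $P:X\to A$ with $A$ finite. The partitions with values in $A$ form a complete metric space for the distance $\mu\{P\ne Q\}$. The $n$-name of $x$ is $P_n(x)=(P(T^ix))_{0\le i<n}$, and $P^n$ is the partition by $n$-names. We write $\bar d$ for the normalized Hamming distance on $A^n$, and also for the associated transportation distance between measures on $A^n$.

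Systems of finite entropy have finite generators [K]. We use the Shannon–McMillan theorem and the strong Rokhlin lemma [Sh]. The latter provides towers of any height, with arbitrarily small complement, whose base is independent of a given finite partition.

The base of a tower is non atomic. Hence any random labelling of the levels, with finitely many outcomes and with law depending on a finite partition of the base, is realized by subdividing the base. All random choices below are understood in this way.

The complexity $p_X(n)$ of a subshift $X$ is its number of words of length $n$. A subshift is strictly ergodic if it is minimal and uniquely ergodic.

### *1.3. Point processes and local densities.*

The functions in $\mathcal F$ are $1$-Lipschitz, so $\mathcal F$ is compact for locally uniform convergence. They are exactly the functions
$$F(t)=\mathbb E\min(t\Lambda,1),\qquad \Lambda\ge0,\quad \mathbb E\Lambda\le1. \tag{1.1}$$
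Indeed, $F(t)=\int\min(t,r)\,d\nu(r)$ with $\nu=-F''$ on $(0,\infty)$. One takes $\Lambda=1/r$ with weight $r\,d\nu(r)$, and $\Lambda=0$ with the remaining weight.

The visits to $I$ define the point process
$$\xi_I(y)=\sum_{k\in\mathbb Z}1_I(T^ky)\,\delta_{k\mu(I)}.$$
Let $\mathcal S$ be the set of laws of stationary point processes on $\mathbb R$ with intensity at most $1$, multiple points being allowed. Every limit of processes $\xi_I$ with $\mu(I)\to0$ lies in $\mathcal S$. Fix a metric $d\le1$ for convergence in law. *Limit processes* of a generator are defined like limit laws. In both definitions it is enough to have convergence in measure with respect to $x$, since we may extract a subsequence.

For $\xi\in\mathcal S$ let $\Lambda_\xi=\lim_{s\to\infty}\xi(0,s]/s$, and put
$$F_\xi(t)=\mathbb P\{\xi(0,t]\ge1\},\qquad F^*_\xi(t)=\mathbb E\min(t\Lambda_\xi,1).$$
If $\xi_I\to\xi$, then $F_I\to F_\xi$. If $F$ is given by (1.1) and $\xi$ is a uniformly shifted lattice of random density $\Lambda$, then $F_\xi=F^*_\xi=F$.

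With $S_Nf=\sum_{0\le k<N}f\circ T^k$, define the *local density* of $I$ and its profile by
$$\Lambda^N_I=\frac{S_N1_I}{N\mu(I)},\qquad \Phi^N_I(t)=\int\min(t\Lambda_I^N,1)\,d\mu .$$
We set $\Lambda^N_I=0$ if $\mu(I)=0$. Cutting an interval into blocks of length $N$ and using concavity, we get, for integers $K\ge1$ and $N'\ge N$,
$$\Phi_I^{KN}\ge\Phi_I^N,\qquad \Phi_I^{N'}\ge(1-N/N')\,\Phi_I^N . \tag{1.2}$$
If $N=\lfloor t/\mu(I)\rfloor\ge1$, then $t\Lambda_I^N\ge S_N1_I$, and therefore
$$F_I(t)\le\Phi_I^N(t). \tag{1.3}$$

## 2. Limit laws for zero entropy systems.

Throughout this section $X$ has zero entropy.

A function $F\in\mathcal F$ is *admissible for the partition $P$* if the following holds. For every $\varepsilon>0$ there are integers $n>1/\varepsilon$ and $N\le e^{\varepsilon n}$, a partition $\mathcal R$ with at most $e^{\varepsilon n}$ atoms, and words $w_R$ of length $n$, $R\in\mathcal R$, such that

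(A1) $\ \sum_R\int_R\bar d(P_n(x),w_R)\,d\mu<\varepsilon$;

(A2) the atoms $R$ with $\Phi_R^N\ge F-\varepsilon$ on $[0,1/\varepsilon]$ have total measure greater than $1-\varepsilon$.

In other words, the names can be gathered into small Hamming clusters whose profiles dominate $F$ after a subexponential time. We call $F$ *admissible* if it is admissible for every partition.

**Lemma 2.1** *If $F$ is admissible for one generator, then it is admissible. The admissible functions form a non empty closed hereditary set.*

**Proof:** Let $P$ be the generator, $Q$ a partition and $\gamma>0$. Outside a set of measure $\gamma$, $Q$ is a function of $(P\circ T^i)_{|i|\le m}$ for some $m$. Apply this sliding code to the words $w_R$, completing arbitrarily at both ends. The sum in (A1) for $Q$ is then at most $\gamma+(2m+1)\varepsilon+2m/n$. This proves the first claim.

The definition shows that the set is closed and hereditary. It contains $0$ because, by the Shannon–McMillan theorem, $e^{o(n)}$ cylinders of length $n$ cover a set of measure $1-o(1)$. ∎

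**Lemma 2.2** *Every limit law of a generator is admissible. If $\xi$ is a limit process of a generator, then $F^*_\xi$ is admissible.*

**Proof:** Let $P$ be the generator, fix $\varepsilon$, and let $n$ run along the given subsequence. Obtain $\mathcal R$ from $P^n$ by merging the cylinders of measure less than $e^{-\varepsilon n/2}$. Their union has measure $o(1)$, so (A1) holds. Put $N=\lfloor e^{\varepsilon n}\rfloor$.

Fix $s>0$. By (1.2), on atoms of total measure $1-o(1)$,
$$\Phi^N_R\ge(1-o(1))\,\Phi_R^{\lfloor s/\mu(R)\rfloor}.$$
For a limit law $F$, take $s=t$. Then (1.3) gives $\Phi_R^N(t)\ge F(t)-o(1)$ on atoms of total measure $1-o(1)$.

For a limit process $\xi$, the right side at $t$ converges in measure to $\mathbb E\min(t\,\xi(0,s]/s,1)$. This tends to $F^*_\xi(t)$ as $s\to\infty$.

All these profiles are $1$-Lipschitz, so (A2) follows from finitely many values of $t$. ∎

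The converse takes three steps. The first, and the main one, splits a set of steady local density into pieces which all have a prescribed process of visits.

We use a theorem of Strassen [St] in the following form. If $U,V\ge0$ are integrable and $\mathbb E\min(tV,1)\le\mathbb E\min(tU,1)$ for all $t\ge0$, then $U$ and $V$ have a coupling with $\mathbb E(V\mid U)\le U$.

**Lemma 2.3** *Let $\xi\in\mathcal S$ and $\delta>0$. There is $\eta\in(0,1/4)$ with the following property. Suppose that a set $C$ and integers $K,L$ satisfy*
$$K\ge\frac1\eta,\qquad L\mu(C)\ge\frac1\eta,\qquad \int\min(t\lambda,1)\,d\mu\ge F^*_\xi(t)-\eta\quad\text{for } 0\le t\le\frac1\eta, \tag{2.1}$$
*where $\lambda=\min_{0\le i<K}\Lambda^L_C\circ T^{iL}$. Then $C$ has a partition into at most $KL$ sets $J$, each with $d(\xi_J,\xi)<\delta$.*

**Proof:** Consider a sequence of triples $(C,K,L)$ satisfying (2.1) with $\eta\to0$. It is enough to construct, along a subsequence, partitions with $\max_Jd(\xi_J,\xi)\to0$.

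Since $\int\lambda\,d\mu\le1$, we may assume that $\lambda$ converges in law to some $\lambda_\infty$ with $\mathbb E\lambda_\infty\le1$. Couple them so that $\mathbb E(\lambda_\infty-\lambda)_+\to0$. By (2.1) and Strassen's theorem, we can couple $\lambda_\infty$ and $\Lambda_\xi$ so that $\mathbb E(\Lambda_\xi\mid\lambda_\infty)\le\lambda_\infty$. Then draw $\xi$ from its conditional law given $\Lambda_\xi$. This produces stationary laws $\kappa_s$ of intensity at most $s$, such that the average of $\kappa_{\lambda_\infty}$ is the law of $\xi$.

Put
$$M=\lceil\sqrt K\,L\mu(C)\rceil\le KL,\qquad a=L\mu(C)/M.$$
Then $a\to0$, $Ka\to\infty$ and $Ma\to\infty$. Take a tower of height $KL$ whose complement has measure $o(1)$ and whose base is independent of $\lambda$. Cut each fibre into $K$ windows of length $L$. Above a base point $y$, every window contains at least $Ma\lambda(y)$ visits to $C$.

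We label these visits by $1,\dots,M$ as follows.

1. Draw $\lambda_\infty$ given $\lambda(y)$. Then draw independent processes $\xi_1,\dots,\xi_M$ with law $\kappa_{\lambda_\infty}$.
2. Each point of $\xi_j$ in $[ia,(i+1)a)$, $0\le i<K$, is a request by the label $j$ for one visit in the $i$-th window. In each window, serve the requests in uniformly random order for as long as visits remain.
3. Give all unused visits of the fibre to one uniformly chosen label $j_0$.

Divide the part of $C$ outside the tower equally among the labels. By symmetry, the set $J_j$ of points with label $j$ has measure exactly $\mu(C)/M=a/L$.

We show that few requests are refused. Fix a window and let $V_j$ be the number of requests of $j$ in it. Fix $b\ge1$. Given $\lambda_\infty$, the sum $\sum_jV_j1_{\{V_j\le b\}}$ has mean at most $Ma\lambda_\infty$ and variance at most $bMa\lambda_\infty$. By stationarity,
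$$\lfloor1/a\rfloor\,\mathbb E\big(V_j1_{\{V_j>b\}}\big)\le r(b):=\mathbb E\big(\xi[0,1)\,1_{\{\xi[0,1)>b\}}\big).$$
So the expected number of refused requests in the window is at most
$$\mathbb E\Big(\sum_jV_j-Ma\lambda\Big)_+\le\sqrt{bMa}+2Ma\,r(b)+Ma\,\mathbb E(\lambda_\infty-\lambda)_+ .$$
Since $r(b)\to0$ as $b\to\infty$, this expectation is $o(Ma)$. By symmetry, it is $o(a)$ for each label.

On the time scale of $\xi_{J_j}$, a window has length $a$ and a fibre has length $Ka$. Fix $s>0$ and observe $\xi_{J_j}$ on $[-s,s]$ from a random point of $X$. With probability $1-o(1)$, this interval lies in one fibre, $j\ne j_0$, and no request of $j$ is refused in the $O(1/a)$ windows that meet it. In that case we see a translate of $\xi_j$ with each point moved by at most $a$. The translation is independent of $\xi_j$, and $\xi_j$ has the stationary law of $\xi$. Hence $d(\xi_{J_j},\xi)\to0$, uniformly in $j$. ∎

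The second step finds such sets $C$ in the base of a tower.

**Lemma 2.4** *Suppose that $F^*_\xi$ is admissible. Let $P$ be a partition, $\eta>0$ and $K=\lceil1/\eta\rceil$. Along some sequence $n\to\infty$ there are towers of height $n$ with bases $B$, partitions $\mathcal C$ of $B$, words $w_C$ and integers $L$ such that:*

*(i) $n\mu(B)\to1$ and $\log(L|\mathcal C|)=o(n)$;*

*(ii) $n\sum_{C}\int_C\bar d(P_n(x),w_C)\,d\mu\to0$;*

*(iii) the sets $C\in\mathcal C$ satisfying (2.1) fill a proportion $1-o(1)$ of $B$.*

**Proof:** Take $n,N,\mathcal R,w_R$ from the definition of admissibility, with $\varepsilon\to0$. Below, convergence in probability refers to a pair $(R,y)$, where $R$ has probability $\mu(R)$ and $y$ is independent of $R$ with law $\mu$.

*Choice of $L$.* Put $N_1=n^4|\mathcal R|N$, $\psi(s)=1-e^{-s}$ and
$$e_j=\sum_R\mu(R)\int\psi\big(\Lambda_R^{K^jN_1}\big)\,d\mu .$$
By concavity, $(e_j)$ is non decreasing, and it lies in $[0,1]$. Choose $j\le\sqrt n$ with $e_{j+1}-e_j\le1/\sqrt n$, and set $L=K^jN_1$. Then $\log L=o(n)$.

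The function $\psi(\frac1K\sum_i s_i)-\frac1K\sum_i\psi(s_i)$ is continuous and non negative on the compact space $[0,\infty]^K$. It vanishes only on the diagonal. Its mean at $s_i=\Lambda_R^L(T^{iL}y)$ is $e_{j+1}-e_j$, and these $s_i$ are tight because they have mean $1$. Hence
$$\Lambda_R^L(y)-\min_{0\le i<K}\Lambda_R^L(T^{iL}y)\to0\quad\text{in probability.} \tag{2.2}$$

*Choice of $B$.* Take an auxiliary tower of height $n^2L$ whose complement has measure at most $1/n$. Cut its fibres into segments of length $n^2$. For each segment choose $\theta$ uniformly in $\{0,\dots,n-1\}$, independently of the other segments and of the $(\mathcal R\vee P^n)$-name of the fibre. Put in $B$ the positions $\theta+in$, $0\le i<n-1$, of that segment.

Then $B$ is the base of a tower of height $n$. Let $G$ be the union of the first $n(n-1)$ positions of all segments. We have $\mu(G)\ge1-2/n$, and
$$n\mu(B\cap E)=\mu(G\cap E)\quad\text{for every }(\mathcal R\vee P^n)\text{-measurable set }E. \tag{2.3}$$
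Let $\mathcal C$ consist of the sets $B\cap R$, with the words $w_R$. Properties (i) and (ii) follow.

Put $Z_R=nS_L1_{B\cap R}-S_L1_{G\cap R}$. Since $n\mu(B\cap R)\le\mu(R)$,
$$\Lambda^L_{B\cap R}\ge\Lambda_R^L-\frac{S_L1_{R\setminus G}}{L\mu(R)}-\frac{|Z_R|}{L\mu(R)}. \tag{2.4}$$
The middle term has mean $\mu(X\setminus G)\le2/n$.

Let $Y$ be the set of points whose next $L$ iterates stay in one fibre of the auxiliary tower, so that $\mu(Y)\to1$. On $Y$, condition on the level and on the name of the fibre. Then $Z_R$ is a sum of independent centered terms, one per segment. Each term has the form $U-\mathbb EU$ with $0\le U\le n^2$, so its variance is at most $n^2\,\mathbb EU$. The means $\mathbb EU$ add up to $S_L1_{G\cap R}$. Thus $\int_YZ_R^2\,d\mu\le n^2L\mu(R)$, and
$$\sum_R\mu(R)\int_Y\frac{|Z_R|}{L\mu(R)}\,d\mu\le\sum_R\sqrt{n^2\mu(R)/L}\le\sqrt{n^2|\mathcal R|/L}\le\frac1n .$$

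By (2.2) and (2.4), the positive part of $\Lambda^L_R-\min_{i<K}\Lambda^L_{B\cap R}\circ T^{iL}$ tends to $0$ in probability. Also $\Phi^L_R\ge\Phi^N_R$ by (1.2). With (A2), this gives the last inequality in (2.1) for atoms $R$ of total measure $1-o(1)$.

The atoms with $\mu(G\cap R)\ge1/(n|\mathcal R|)$ also have total measure $1-o(1)$, and they satisfy $L\mu(B\cap R)\ge n^2$. Now (iii) follows from (2.3). ∎

The last step turns the pieces into cylinders. Perturbing a partition along towers by means of markers is a classical device, used for entrance times in [DL] and [DLL].

**Lemma 2.5** *Suppose that $F_\xi^*$ is admissible. Let $P$ and $Q:X\to A$ be partitions, with $|A|\ge2$, and let $\delta\in(0,1)$. There are $Q':X\to A$ arbitrarily close to $Q$ and $m>1/\delta$ such that:*

*(i) $\int d(\xi_{Q'^k(x)},\xi)\,d\mu(x)<\delta$ for all $m\le k\le m/\delta$;*

*(ii) $P$ is at distance less than $\delta$ from a $Q'^m$-measurable partition.*

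**Proof:** Take $\eta$ from Lemma 2.3, for $\xi$ and $\delta/2$. Apply Lemma 2.4 to $P\vee Q$, so that $w_C=(w^P_C,w^Q_C)$. Split the sets $C$ satisfying (2.1) by Lemma 2.3, and leave the others whole. We get a partition $\mathcal J$ of $B$ with $\log|\mathcal J|=o(n)$. The sets $J$ with $d(\xi_J,\xi)<\delta/2$ fill a proportion $1-o(1)$ of $B$.

Put $b=\lceil\log_2(n|\mathcal J|)\rceil$ and $\ell=\lceil\sqrt{bn}\rceil$. Then $b\to\infty$, $b/\ell\to0$ and $\ell/n\to0$. Fix two symbols $0,1\in A$. Choose distinct words $v(J,i)\in\{0,1\}^b$ for $J\in\mathcal J$ and $0\le i<n$.

On the column above $J\subseteq C$, let $Q'$ spell $w_C^Q$ with two changes.

- At each multiple $i$ of $\ell$ with $i+\ell\le n$, write the *header* $0\,1^{2b}\,0\,v(J,i)\,0$.
- Outside the headers, write $0$ at each multiple of $b$.

Outside the tower let $Q'=0$. Then $\mu\{Q'\ne Q\}\le(3b+3)/\ell+1/b+o(1)\to0$.

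The word $1^{2b}$ occurs only at its designated place in a header. Let $k\ge2\ell$, $0\le i\le n-k$ and $x\in T^iJ$. The $k$-name of $x$ is the same throughout $T^iJ$. It contains a complete header, which identifies $J$ and $i$. Therefore
$$Q'^k(x)=T^iJ,$$
and $\xi_{T^iJ}$ has the same law as $\xi_J$. With $m=2\ell$, this gives (i) for large $n$. For (ii), use the partition equal to the $i$-th letter of $w_C^P$ on $T^iJ$, for $i\le n-m$, and constant elsewhere. ∎

**Theorem 2.6** *Let $X$ be a system of zero entropy.*

*(i) $\mathcal L(X)$ is the set of functions admissible for any one generator. It is non empty, closed and hereditary.*

*(ii) A process $\xi\in\mathcal S$ is a limit process of some finite generator if and only if $F^*_\xi\in\mathcal L(X)$.*

*(iii) Let $|A|\ge2$. A residual set of partitions $X\to A$ consists of generators which have all these limit laws and limit processes. Each of them is a limit in measure along a set of lengths of upper density one.*

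**Proof:** Fix a generator $P$. Let $\mathcal S_0$ be the set of $\xi\in\mathcal S$ for which $F^*_\xi$ is admissible. For $\xi\in\mathcal S_0$ and an integer $r\ge2$, let $U(\xi,r)$ be the set of $Q':X\to A$ satisfying (i) and (ii) of Lemma 2.5 with $\delta=1/r$, for some $m>r$.

This set is dense by that lemma. It is open, because $\mu(I)\,d(\xi_I,\xi)$ depends continuously on $I$ in the measure algebra. Intersect the sets $U(\xi,r)$ over all $r$ and over a countable dense subset of $\mathcal S_0$.

A partition in this residual set generates $P$, so it is a generator. For any $\xi\in\mathcal S_0$, its processes of visits converge to $\xi$ in measure along a union of intervals $[m_r,rm_r]$. Such a union has upper density one. Taking for $\xi$ the random lattices of Section 1.3, we obtain every admissible function as a limit law. Lemmas 2.1 and 2.2 give the remaining assertions. ∎

## 3. Systems with prescribed limit laws.

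We now construct systems in which a typical long name, for any generator, reveals a quantity that stays constant for a superexponential time. The construction borrows two known ideas. Slowly changing states are familiar from counterexamples on waiting times and sampling (see [Sh]). Distinguishing symbols by the speed of a pattern goes back to Feldman [F].

Let $p_j$, $j\ge0$, be rational probability vectors on $\mathbb Z/q_j\mathbb Z=\{0,\dots,q_j-1\}$. We assume that $q_0=2$, $p_0=(\frac12,\frac12)$ and $\max p_j<\theta_j$, where $\theta_0=\frac35$ and $\theta_j=2^{-j-2}$ for $j\ge1$. Put
$$G_j(t)=\sum_a\min\big(tp_j(a),1/q_j\big).$$
For $j\ge1$, we can make $G_j$ as close as we like to any given $F\in\mathcal F$. To see this, approximate $\Lambda$ in (1.1) by a variable of mean $1$ with finitely many rational values and rational probabilities, placing any missing mean on an event of small probability. Then realize this variable as $q_jp_j(a)$, with $a$ uniform and $q_j$ large.

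A *clock system* is a jointly stationary and ergodic family of $\mathbb Z/q_j\mathbb Z$-valued processes
$$\sigma_j,\qquad \omega_j,\qquad c_{j,i}\quad(0\le i<q_{j+1}),\qquad j\ge0,$$
such that at every time $u$
$$\sigma_j(u)=\omega_j(u)+c_{j,\sigma_{j+1}(u)}(u). \tag{3.1}$$
Its law is denoted $\hat\mu$. The *clocks* of level $j$ are $c_{j,0},c_{j,1},\dots,\omega_j$, in this order, and they precede those of level $j+1$. Each clock will be much slower than the previous one. For a process $e$, let $\rho(e)=\hat\mu\{e(1)\ne e(0)\}$.

Given integers $m_{j,i}$, call a time $u$ *$j$-bad* if, for some $i$ and some interval of length $m_{j,i}$ containing $u$, one of the following happens on that interval:

- $c_{j,i}$ takes some value with frequency greater than $\theta_j$;
- $\sigma_{j+1}$, or a clock of level $j$ after $c_{j,i}$, is not constant.

We require three conditions.

(H1) $\hat\mu\{\omega_j(0)=s,\ \sigma_j(0)=a\}=p_j(a-s)/q_j$.

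(H2) For suitable $m_{j,i}$, the time $0$ is $j$-bad with probability at most $2^{-j-8}$.

(H3) There are strictly increasing integers $\ell_j$, with $\ell_j$ a multiple of all $m_{k,i}$ for $k<j$, such that $\ell_j\rho(\sigma_j)\to0$ and $\rho(\omega_j)\le e^{-j\ell_{j+1}}$.

Let $(X,\mu,T)$ be the binary shift defined by the process $\sigma_0$. We regard partitions of $X$ as partitions of the clock system.

**Lemma 3.1** *The measure $\mu$ is non atomic. For every finite generator $Q$ of $X$, the variable $\sigma_j(0)$ agrees with a $Q^{\ell_j}$-measurable function outside a set of measure $\varepsilon_j$, where $\varepsilon_j\to0$.*

**Proof:** Fix a large $J$ and put $\ell=\ell_J$. Let $b_j$ be the number of $j$-bad times in $[0,\ell)$. Call a realization *good* if $\sigma_J$ is constant on $[0,\ell)$ and $\sum_jb_j\le\ell/40$. By (H2), (H3) and the ergodic theorem, this has probability tending to $1$ as $J\to\infty$.

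Take two good realizations with $\sigma_J(0)\ne\sigma'_J(0)$, primes referring to the second. Let $D_j$ be the set of times in $[0,\ell)$ at which $\sigma_j\ne\sigma_j'$. We claim that, for $j<J$,
$$|D_j|\ge(1-\theta_j)|D_{j+1}|-b_j-b_j'.$$

Let $u\in D_{j+1}$ be $j$-bad for neither realization. By symmetry, suppose $i=\sigma_{j+1}(u)<\sigma'_{j+1}(u)$. Let $W$ be the interval of the grid $m_{j,i}\mathbb Z$ containing $u$. On $W$, the processes $\sigma_{j+1}$, $\sigma'_{j+1}$ and $\sigma_j'$ are constant, while $\sigma_j$ is a constant plus $c_{j,i}$. So $|D_j\cap W|\ge(1-\theta_j)|W|$. Two such intervals that meet carry the same pair $(\sigma_{j+1},\sigma'_{j+1})$, so they coincide. This proves the claim.

Since $|D_J|=\ell$, iteration gives
$$|D_0|/\ell\ge\prod_j(1-\theta_j)-\tfrac1{20}\ge\tfrac25\cdot\tfrac34-\tfrac1{20}=\tfrac14 .$$
As $\sigma_J(0)$ is uniform and $q_J\to\infty$, the number of words of positive measure and length $\ell_J$ is unbounded. So the ergodic measure $\mu$ is non atomic.

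Given $\gamma>0$, approximate $\sigma_0$ with error probability $\gamma$ by a sliding code of $Q$ of radius $m$. From the $Q$-name of length $\ell$ we then compute a word whose mean $\bar d$-distance to the $\sigma_0$-name is at most $\gamma+2m/\ell$. For a good realization, this word determines $\sigma_J(0)$ whenever the distance is less than $1/8$. By Markov's inequality, $\limsup\varepsilon_J\le8\gamma$, and $\gamma$ is arbitrary. ∎

**Lemma 3.2** *Let $Q:X\to A$ be a finite generator and $t\ge0$. As $j\to\infty$, uniformly for $\ell_j\le n<\ell_{j+1}$,*
$$\int F_{Q^n(x)}(t)\,d\mu(x)\le G_j(t)+o(1).$$

**Proof:** For a cylinder $R$ of length $n$, let $a(R)$ be the estimate of $\sigma_j(0)$ given by Lemma 3.1. Put
$$R'=R\cap\{\sigma_j(0)=a(R)\},\qquad R'_s=R'\cap\{\omega_j(0)=s\}.$$
If an orbit enters $R$ by time $t/\mu(R)$, then one of three things happens by that time. It enters $R\setminus R'$, or $\omega_j$ changes, or it enters $R'_s$ with $s=\omega_j(0)$. Hence
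$$\mu(R)F_R(t)\le t\hat\mu(R\setminus R')+t\rho(\omega_j)+\sum_s\min\big(\mu(R)/q_j,\ t\hat\mu(R'_s)\big).$$

Let $\pi_a$ be the total measure of the cylinders with $a(R)=a$. Then $\sum_a|\pi_a-1/q_j|\le2\varepsilon_j$. We sum over $R$ and group the cylinders by $a(R)$. By (H1), the last term contributes at most
$$\sum_{a,s}\frac1{q_j}\min\big(\pi_a,\ tp_j(a-s)\big)\le G_j(t)+2\varepsilon_j .$$
The other two terms contribute at most $t\varepsilon_j+t|A|^{\ell_{j+1}}e^{-j\ell_{j+1}}$, which tends to $0$. ∎

**Theorem 3.3** *Let $\mathcal K\subseteq\mathcal F$ be non empty, closed and hereditary, and let $\varphi(n)\to\infty$. There is a strictly ergodic, aperiodic binary subshift $X$ of zero entropy such that*
$$\mathcal L(X)=\mathcal K\qquad\text{and}\qquad p_X(n)\le n\varphi(n)\ \text{ for all large } n.$$

**Proof:** We may assume $\varphi(n)\le n$. Choose the $p_j$ so that the set of cluster points of $(G_j)$ is exactly $\mathcal K$.

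*The clocks.* Each clock repeats a fixed list of values, holding every entry for a fixed time. For $c_{j,i}$ the list has length $r_j$, a common denominator of $p_j$, and has frequencies $p_j$. For $\omega_j$ the list is $0,\dots,q_j-1$. Each holding time will be a multiple of the period of the previous clock. Thus the clocks read the successive digits of $z+u$, where $z$ is a point of an odometer. For a holding time $h$, an *$h$-block* is an interval of length $h$ starting where $z+u\equiv0\pmod h$.

Put $\beta_j=2^{j+9}q_{j+1}$, and let $m_{j,i}$ be the period of $c_{j,i}$. We make the following choices.

- The clock $c_{j,0}$ has holding time $h_j$, and $c_{j,i+1}$ has holding time $\beta_jm_{j,i}$.
- $\ell_{j+1}$ is the period of the last $c_{j,i}$. So $\ell_{j+1}=C_jh_j$, with $C_j$ independent of $h_j$.
- The holding time $k_j$ of $\omega_j$ is a multiple of $\beta_j\ell_{j+1}$ larger than $e^{j\ell_{j+1}}$.
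- $h_j\ge C_j$ is so large that $\varphi(n)\ge(q_jq_{j+1})^2(1+C_j)$ for all $n\ge h_j$.

Let $\hat X$ be the set of all $(z,(\sigma_j)_j)$ which satisfy (3.1) and in which $\sigma_j$ is constant on $h_j$-blocks. It is compact and shift invariant. It is non empty by compactness, since we can take $\sigma_J$ constant and solve (3.1) downwards. Let $\hat\mu$ be an ergodic measure on $\hat X$.

On an $h_{j+1}$-block, $\sigma_{j+1}$ has a constant value $i$. The triple $(z+u \bmod h_j,\ c_{j,i},\ \omega_j)$ has exact product frequencies on that block. This gives (H1). It also shows that $(z\bmod h_j,\ \sigma_j(0))$ is uniform under every invariant measure.

The clock $c_{j,i}$ has frequencies exactly $p_j$ on every interval of length $m_{j,i}$. The later clocks and $\sigma_{j+1}$ change only on a grid of mesh at least $\beta_jm_{j,i}$. So $0$ is $j$-bad with probability at most $2q_{j+1}/\beta_j$, which is (H2). Condition (H3) follows from $\rho(\sigma_j)\le1/h_j$ and $\rho(\omega_j)\le1/k_j$.

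*The subshift.* The pair $(z\bmod h_j,\ \sigma_j(0))$ determines $\sigma_0$ on the $h_j$-block containing $0$. Letting $j\to\infty$, we see that all invariant measures on $\hat X$ give the same law $\mu$ to $\sigma_0$. So the image of $\hat X$ under $\sigma_0$ is uniquely ergodic, and the support $X$ of $\mu$ is strictly ergodic.

On a $k_j$-block, $\sigma_0$ has period $\ell_{j+1}$ and is determined by the values of $\omega_j$ and $\sigma_{j+1}$. A word of length $n\le k_j$ meets at most two such blocks. Hence
$$p_X(n)\le(q_jq_{j+1})^2(n+\ell_{j+1})\qquad\text{for } h_j\le n\le k_j .$$
On an $h_{j+1}$-block, $\sigma_0$ has period $q_jk_j$ and is determined by $\sigma_{j+1}$. Hence
$$p_X(n)\le q_{j+1}^2(n+q_jk_j)\qquad\text{for } k_j\le n\le h_{j+1}.$$
Both bounds are at most $n\varphi(n)$. In particular the entropy is zero.

*The inclusion $\mathcal L(X)\subseteq\mathcal K$.* By Lemma 3.2 and compactness, each limit law of each generator lies below a cluster point of $(G_j)$. It belongs to $\mathcal K$ because $\mathcal K$ is hereditary.

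*The inclusion $\mathcal K\subseteq\mathcal L(X)$.* Let $P$ be the zero coordinate. Take $n=\lfloor\sqrt{h_j}\rfloor$, $\mathcal R=P^n$ and $N=\ell_{j+1}\le h_j^2$. Then $N$ and $|\mathcal R|$ are $e^{o(n)}$, and (A1) is trivial.

Consider the sets
$$E=\{z\equiv r \bmod h_j,\ \sigma_j(0)=a\},\qquad 0\le r\le h_j-n .$$
Each lies in one atom of $\mathcal R$, and together they have measure $1-o(1)$. With probability at least $1-1/\beta_j$, the interval $[0,N)$ lies in one $k_j$-block. In that case $\Lambda_E^N=q_jp_j(a-\omega_j(0))$. Since $\omega_j(0)$ is uniform, $\Phi^N_E\ge G_j-1/\beta_j$.

By concavity, $\Phi_R^N\ge\sum_{E\subseteq R}\frac{\hat\mu(E)}{\mu(R)}\Phi_E^N$. So $\Phi_R^N\ge G_j-o(1)$ on atoms of total measure $1-o(1)$. Every cluster point of $(G_j)$ is therefore admissible, and Theorem 2.6 applies. ∎

Lemmas 3.1 and 3.2 do not use zero entropy. With random clocks they give a K-system, that is, a system of completely positive entropy.

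**Theorem 3.4** *There is a binary K-process $X$ such that, for every finite generator $Q$ and every $t\ge0$,*
$$\lim_{n\to\infty}\int F_{Q^n(x)}(t)\,d\mu(x)=0.$$
*In particular, $\mathcal L(X)=\{0\}$.*

**Proof:** Choose the $p_j$ so that $G_j\to0$. Let the clocks be independent stationary Markov chains. At each step, the clock $e$ is resampled with probability $\alpha_e>0$, and otherwise keeps its value. The resampling law is $p_j$ for $c_{j,i}$ and uniform for $\omega_j$.

Set $\sigma_j\equiv0$ for $j\ge J$, solve (3.1) downwards, and let $\hat\mu$ be a weak limit point as $J\to\infty$. Let $\mathcal B_j$ be the $\sigma$-algebra generated by all processes of level at least $j$. Let $\mathcal D_j$ be generated by the clocks of level less than $j$. The following facts pass to the limit:

- (3.1) holds for every $j$;
- $\mathcal D_j$ and $\mathcal B_j$ are independent, and the clocks are mutually independent;
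- $\rho(\sigma_j)$ is at most the sum of the rates $\alpha_e$ of the clocks of level at least $j$.

The first two facts give (H1).

We choose the rates in the order of the clocks. Once $c_{j,i}$ is fixed, the ergodic theorem provides $m_{j,i}$ such that, with probability as close to $1$ as we wish, all frequencies are at most $\theta_j$ on every interval of length $m_{j,i}$ containing $0$. After the last $c_{j,i}$ we choose $\ell_{j+1}$. What remains of (H2) and (H3) are upper bounds on sums of rates not yet chosen, so they can all be met.

It remains to show that the Pinsker algebra $\Pi$ of $\hat\mu$ is trivial. This also gives the ergodicity needed in Lemma 3.1. By (3.1), the system is the direct product of $\mathcal D_j$ and $\mathcal B_j$, and $\mathcal D_j$ is a mixing finite Markov chain. The Pinsker algebra of a product is the product of the Pinsker algebras [G]. Hence $\Pi\subseteq\bigcap_j\mathcal B_j$.

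Let $E$ be an event depending on finitely many processes at times in $[-m,m]$, and let $j$ exceed their levels. Define $E_j$ in the same way, but replacing $\sigma_j$ by the constant $\sigma_j(0)$ in (3.1). Then
$$\hat\mu(E\triangle E_j)\le2m\rho(\sigma_j)\to0 .$$
The event $E_j$ depends only on $\mathcal D_j$ and $\sigma_j(0)$. Because of the summand $\omega_j(0)$, the variable $\sigma_j(0)$ is independent of $\mathcal D_j\vee\mathcal B_{j+1}$. So $E_j$ is independent of $\mathcal B_{j+1}$, and $E$ is independent of $\bigcap_j\mathcal B_j$. This intersection is therefore trivial.

Thus the factor $X$ is a K-system, and Lemma 3.2 finishes the proof. ∎

## 4. Poisson processes induced by entrance times.

Let $P$ be a generator of a zero entropy system. Write $\mu_n$ for the law of the $n$-name. Write $\mu_{n,N}(y)$ for the empirical distribution of the $n$-names of $y,Ty,\dots,T^{N-1}y$. We say that $P$ has the *sampling property* if, along some sequence $n\to\infty$ and for some $N=e^{o(n)}$,
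$$\int\bar d\big(\mu_{n,N}(y),\mu_n\big)\,d\mu(y)\to0 .$$
This is a zero entropy, subsequential form of the estimation property studied by Ornstein and Weiss [OW] and by Marton and Shields [MS].

**Theorem 4.1** *For a system $X$ of zero entropy, the following are equivalent.*

*(i) The Poisson process of intensity $1$ is a limit process of some finite generator.*

*(ii) The function $\min(t,1)$ is a limit law of some finite generator.*

*(iii) A residual set of two-set partitions consists of generators having every $F\in\mathcal F$ as a limit law and every $\xi\in\mathcal S$ as a limit process.*

*(iv) Some, or equivalently every, finite generator has the sampling property.*

**Proof:** The Poisson process has $F^*_\xi(t)=\min(t,1)$, which is the largest element of $\mathcal F$. By Theorem 2.6, each of (i), (ii) and (iii) is equivalent to the admissibility of $\min(t,1)$.

Since $\Lambda_R^N$ has mean $1$, we have
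$$\int|\Lambda_R^N-1|\,d\mu=2\big(1-\Phi_R^N(1)\big),\qquad |\Phi_R^N(t)-\min(t,1)|\le t\int|\Lambda_R^N-1|\,d\mu .$$
So for this function, condition (A2) with $\varepsilon\to0$ amounts to
$$\sum_{R\in\mathcal R}\int\Big|\frac1NS_N1_R-\mu(R)\Big|\,d\mu\to0. \tag{4.1}$$

Suppose that (A1) and (4.1) hold for a generator $P$. Replace each name by the word $w_R$ of its atom. This changes $\mu_n$ and $\mu_{n,N}(y)$ by $o(1)$ in mean $\bar d$-distance. By (4.1), the two resulting distributions are close in total variation on average. Hence $P$ has the sampling property.

Conversely, suppose that $P$ has the sampling property. Choose probability measures $\nu$, carried by sets $W$ of $e^{o(n)}$ words, with $\|\nu-\mu_n\|_1\to0$. By convexity of $\bar d$, we may replace $N$ by a multiple and assume $N\ge n|W|$. Take a tower of height $N$ with complement of measure at most $1/n$ and base independent of $P^{N+n}$.

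Above a base point $y$, fix an optimal coupling of $\mu_{n,N}(y)$ and $\nu$. At each level, independently, draw a word of $W$ from this coupling, conditioned on the $n$-name at that level. Let $\mathcal R$ be the partition by the drawn word, extended arbitrarily outside the tower. Then the sum in (A1) tends to $0$.

On each fibre, the empirical distribution of the drawn words has mean $\nu$. By independence, its expected $\ell^1$-distance to $\nu$ is at most $\sqrt{|W|/N}\to0$. On average, all but a proportion $O(1/n)$ of an orbit segment of length $nN$ is made of complete fibres. So the empirical distribution of $\mathcal R$ on such a segment is within $o(1)$ of $\nu$ in mean, and hence so is the distribution of $\mathcal R$ itself. This is (4.1), with $nN$ in place of $N$. ∎

**Example 1 (Odometers and Sturmian subshifts):** These systems have discrete spectrum, hence rank one [dJ]. Let $P$ be a generator of any rank one system, and let $\gamma>0$. There are arbitrarily high towers covering measure at least $1-\gamma$, such that $P$ is $\gamma$-close to a partition constant on levels.

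If the height is $h$, let $\mathcal R$ consist of the levels and the complement, and take $n=\lfloor\sqrt h\rfloor$ and $N=h^2$. The sum in (A1) is at most $2\gamma+n/h$. Each level satisfies $\Lambda_R^N\le1/(1-\gamma)$, so the sum in (4.1) is $O(\gamma)$. Hence every rank one system satisfies the conditions of Theorem 4.1.

**Example 2 (Substitution and linearly recurrent subshifts):** An aperiodic linearly recurrent subshift has a Bratteli–Vershik representation whose incidence matrices are positive and range over a finite set (see [D] and [DM, Example 3]). This includes the primitive substitution subshifts. The towers of level $k$ have heights between some $h$ and $Ch$, with $C$ independent of $k$.

Let $\mathcal R$ be the partition into their floors, and take $n=\lfloor\sqrt h\rfloor$ and $N=h^2$. For large $k$, every floor except the top $n$ of each tower determines its $n$-name, which gives (A1).

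Positive matrices contract the projective metric. So for each $\gamma>0$ there is $j$, independent of $k$, with the following property. In every tower of level $k+j$, the frequency of each $R\in\mathcal R$ lies between $(1-\gamma)\mu(R)$ and $(1+\gamma)\mu(R)$. These towers have height $O(h)=o(N)$, and (4.1) follows.

Thus the systems for which [DM] obtains piecewise linear laws have, for a typical generator, the Poisson process and every other element of $\mathcal S$ as limits.

**Example 3 (The exponential law without the Poisson process):** Apply Theorem 3.3 to
$$\mathcal K=\{F\in\mathcal F:\ F(t)\le1-e^{-t}\text{ for all } t\}.$$
We get a strictly ergodic subshift of almost linear complexity whose largest limit law is exponential. All its generators obey the bound that [DL] derives from positive entropy. By Theorem 4.1, none of them has the Poisson process of intensity $1$ as a limit.

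## 5. Final comments and questions.

Theorems 2.6 and 3.3 show exactly what the isomorphism class of a zero entropy system imposes on entrance times to typical cylinders. It constrains the law of the asymptotic density $\Lambda_\xi$, through an arbitrary non empty closed hereditary set. The local structure of the limit, whether periodic, Poisson or anything else, depends only on the generator.

We have not obtained a classification in positive entropy. Theorem 3.4 shows that the bound of [DL] is not the only obstruction there. Lemma 2.5 does not extend, because the headers can no longer describe the column in a negligible space. Is the existence of a generator with a Poisson limit still equivalent to the sampling property, with $N=e^{(h+o(1))n}$ and $h$ the entropy?

Our limits are taken along subsequences, as in [DM] and [CdF], and our generators are measurable. Two finer questions remain. Which elements of $\mathcal L(X)$ can be obtained along the full sequence of lengths? And for a given Cantor minimal system, which can be obtained from clopen partitions?
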